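\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\H{{\cal H}}
\def\E{{\mathbb E}}
\def\F{{\mathfrak H}}
\def\P{{\sf P}}
\def\ve{\varepsilon}
\def\a{\alpha}
\def\<{\langle}
\def\>{\rangle}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{Measures for Lagrange Multipliers, and\\ the Cost of Enforcing Quantum Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The projection operator method obtains a constrained propagator from one weak
measure on the Lagrange multipliers, common to all systems. We replace it by
countably additive measures and determine how large they must be. With two or
more constraints, the only filters of $L=\sum_\a\Phi_\a^2$ available at bounded
total variation are Laplace transforms. If the spectrum of $L$ avoids
$(\delta^2,\Delta^2)$, the least variation that yields the propagator of a bounded
Hamiltonian within $\ve$ is $\ve^{-\beta+o(1)}$, with $\beta$ an explicit function
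of $\Delta/\delta$. When the Hamiltonian is an observable, the least variation is
found up to a constant factor. Strong convergence is obtained with no gap and
for semibounded Hamiltonians.
\end{abstract}

\section{Introduction}
A path integral enforces constraints through an integration over Lagrange
multipliers. Two demands can reasonably be placed on that integration:

\medskip
{\bf 1.} {\it It should reproduce the operator theory by a rule that is the same
for all systems.}

\medskip
{\bf 2.} {\it It should use a countably additive measure, and rely on as little
cancellation as possible.}
\medskip

Klauder \cite{k05,k99} addressed the first demand. The main result of \cite{k05} is
\begin{multline}\label{main}
{\cal M}\int e^{i\int_0^T[p_j\dot q^j-H(p,q)-\lambda^\a\phi_\a(p,q)]\,dt}\,
{\cal D}p\,{\cal D}q\,{\cal D}R(\lambda)\\
=\<p'',q''|\,\E\,e^{-i(\E\H\E)T}\,\E\,|p',q'\>\;,
\end{multline}
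where $\E=\E(\sum_\a\Phi_\a^2\le\delta^2)$ and $R$ does not depend on the
Hamiltonian $\H$ or on the constraints $\Phi_1,\dots,\Phi_A$. There $R$ is a weak
measure, defined by nested limits and conditionally convergent integrals, and no
error estimate is given.

This paper takes up the second demand. The amount of cancellation is the total
variation $\|R\|$, which is the weight carried by each sample when multipliers are
drawn from $|R|/\|R\|$. For $0<\delta<\Delta$ put
\begin{equation}\label{beta}
\theta=\arcsin\frac{\Delta^2-\delta^2}{\Delta^2+\delta^2}\;,\qquad
\beta=\frac{\pi}{2\theta}-1\;.
\end{equation}
Our main result (Theorem 3) is that, for $A\ge2$, the least variation which gives
the propagator in (\ref{main}) within $\ve$ in operator norm, for all systems with
$\|\H\|\le h$ and a gap $(\delta^2,\Delta^2)$ in the spectrum of
$\sum_\a\Phi_\a^2$, is
\[ \ve^{-\beta+o(1)}\;. \]
Explicit measures attain this exponent, and no measure does better. Along the way
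we classify the functions of $\sum_\a\Phi_\a^2$ that can be produced at bounded
variation (Theorem 1), and find the exact order of the cost of one projection
(Theorem 2). Finally, we obtain (\ref{main}) as a single limit of absolutely
convergent multiplier integrals for unbounded Hamiltonians (Theorem 4).

\section*{Projection operator method -- a sketch}
We set $\hbar=1$ and fix $T>0$. A {\it system} consists of self-adjoint operators
$\H,\Phi_1,\dots,\Phi_A$ on a separable Hilbert space $\F$, with
$\bigcap_\a D(\Phi_\a)$ dense. Let $L=\sum_\a\Phi_\a^2$ be the form sum. Following
\cite{k97}, the physical space is $\E\F$, where $\E=1_{[0,\delta^2]}(L)$. No
assumption is made on the commutators of the constraints. The operator $L$ also
underlies the master constraint programme \cite{thi}.

The weak measure of \cite{k99} is built in three steps. An average over white
noise multipliers gives $e^{-sL}$. A limit of complex weights continues $s$ to
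imaginary values. A sine integral then gives $\E$. We keep the first step, which
has also been proposed as a way to impose gauge constraints in the laboratory
\cite{sta}, and optimize what follows it. In \cite{k05} the dynamics comes from
the limit of $(e^{-i\H T/N}\E)^N$, for which \cite{che} is invoked. That limit is
delicate for unbounded $\H$ \cite{ei}, and our proofs do not use it.

We know of no earlier determination of the variation needed in (\ref{main}).
Several of our tools have precedents. Theorem 1 is a noncommutative counterpart
of Schoenberg's theorem on radial positive definite functions \cite{sch}; two
noncommuting operators take the place of his unlimited number of dimensions. It
is also related to the fact that, on certain noncompact Lie groups, $L^p$
multipliers of a sub-Laplacian must be holomorphic \cite{cm}. The use of a
Chebyshev-type function in Theorem 2 is in the tradition of polynomial
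approximation to a step \cite{ey}. Zeno formulas of higher order appear in
\cite{mob}. The truncation used in Theorem 3 adapts Sherstov's method for making
polynomials robust \cite{she}.

\section*{Measures for the Lagrange multipliers}
If the constraints are matrices, let $G(\Phi)$ be the closure of the group
generated by the unitaries $e^{it\Phi_\a}$. It is a compact Lie group.

By a {\it multiplier measure} we mean a finite complex measure $R$ on a space of
histories $\omega$, where each system is assigned a weakly measurable family of
contractions $U_\omega$, its propagators. We require one property:
\begin{equation}\label{G}
\text{if $\H=0$ and the $\Phi_\a$ are matrices, then $U_\omega\in G(\Phi)$ a.e.}
\end{equation}
By the Lie product formula, every time-ordered exponential
${\sf T}e^{-i\int\lambda^\a\Phi_\a dt}$ has this property, and so does every limit
of such exponentials. The {\it amplitude} of $R$ is
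${\cal A}_R=\int U_\omega\,dR(\omega)$. Our lower bounds use only (\ref{G}). Our
upper bounds use only the concrete histories described next.

\subsubsection*{Bursts of white noise}
Let $\P$ be Wiener measure for $W=(W^1,\dots,W^A)$ on $[0,1]$, and let $s\ge0$.
For bounded constraints, the {\it burst} $V(s,W)$ is the value at $u=1$ of the
solution of the It\^o equation
\[ dV=-i\sqrt{2s}\,\Phi_\a V\,dW^\a(u)-sLV\,du\;,\qquad V|_{u=0}=1\;. \]
This is the Stratonovich time-ordered exponential for
$\lambda=\sqrt{2s}\,\dot W$. It is isometric by It\^o's formula, it lies in
$G(\Phi)$ in the matrix case, and its mean is $e^{-sL}$. Thus, for any finite
measure $\nu$ on $[0,\infty)$,
\begin{equation}\label{lap}
\iint V\,d\P\,d\nu=\hat\nu(L)\;,\qquad \hat\nu(x)=\int e^{-sx}\,d\nu(s)\;.
\end{equation}

For unbounded constraints we define $V$ by a weak limit, in the spirit of the
statistical solutions of \cite{ljr}. Let $V^{(r)}$ be the burst for
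$\Phi_\a^{(r)}=\max(-r,\min(\Phi_\a,r))$. Fix $s>0$ and a step function
$k:[0,1]\to{\mathbb R}^A$, and put $\chi_k=\exp(i\sqrt{2s}\int k_\a\,dW^\a)$. Then
$\chi_kV^{(r)}$ is the burst for the shifted constraints
$\Phi^{(r)}_\a-k_\a(u)$. Its mean is an ordered product of factors
\[ \exp\Big[-s\tau\sum\nolimits_\a(\Phi^{(r)}_\a-k_\a)^2\Big]\;, \]
one for each step, with $\tau$ the length of the step. For $r\ge\max|k_\a|$ the
forms in the exponents increase with $r$ to closed, densely defined forms. The
factors therefore converge strongly, by the monotone convergence theorem for
forms \cite{sim}.

The $\chi_k$ span a dense subspace of $L^2(\P)$. Hence $V^{(r)}\psi$ converges
weakly in $L^2(\P;\F)$ and, by dominated convergence, weakly in
$L^2(|\nu|\times\P;\F)$. Call the limit $V\psi$. The pointwise bound
$\|V\psi\|\le\|\psi\|$ survives weak limits, so by separability $V$ is a
contraction almost everywhere. The choice $k=0$ shows that (\ref{lap}) still holds.

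\subsubsection*{Histories}
A history consists of times $0<t_1<\dots<t_m<T$ and bursts at $0,t_1,\dots,t_m$.
As in the lattice of \cite{k05}, the Hamiltonian acts between the bursts:
\[ U_\omega=e^{-i(T-t_m)\H}\,V_m\cdots e^{-i(t_2-t_1)\H}\,V_1\,e^{-it_1\H}\,V_0\;. \]
For bounded operators $X_j$ define
\[ Z_m[X_0,\dots,X_m]=\frac{m!}{T^m}\int_{0<t_1<\dots<t_m<T}
 e^{-i(T-t_m)\H}X_m\cdots X_1e^{-it_1\H}X_0\,dt\;, \]
with $Z_0[X_0]=e^{-iT\H}X_0$. Give the times the uniform distribution and the
$j$th burst the measure $\nu_j\times\P$. By (\ref{lap}) and Fubini's theorem, the
resulting product measure has
\begin{equation}\label{prod}
{\cal A}_R=Z_m[\hat\nu_0(L),\dots,\hat\nu_m(L)]\;,\qquad
\|R\|=\prod\nolimits_j\|\nu_j\|\;.
\end{equation}
All measures constructed below are linear combinations of these.

\section*{Which functions of the constraints can be produced}
We first show that, once there are two constraints, no multiplier measure can
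improve on (\ref{lap}). The measures in the next lemma may depend on the
constraints.

\medskip\noindent
{\bf Lemma.} {\it Let $A\ge2$, and let $X$ be either $[0,\infty)$ or
$[0,\delta^2]\cup(\Delta^2,\infty)$. Let $f:[0,\infty)\to{\mathbb C}$ be bounded and
left continuous, and let $K,\ve\ge0$. Suppose that for all Hermitian matrices
$\Phi_1,\dots,\Phi_A$ with ${\rm spec}\,L\subset X$ there is a measure $\mu$ on
$G(\Phi)$ with
\[ \|\mu\|\le K\;,\qquad \Big\|\int g\,d\mu(g)-f(L)\Big\|\le\ve\;. \]
Then there are a measure $\nu$ on $[0,\infty)$ and a number $c$ with
$\|\nu\|+|c|\le K$ and $|\hat\nu+c\,1_{\{0\}}-f|\le\ve$ on $X$.}

\medskip\noindent
{\it Proof.} Take rational points $x_1,\dots,x_r\in X$ and complex numbers $c_j$.
We claim that
\begin{equation}\label{dual}
\Big|\sum_jc_jf(x_j)\Big|\le K\sup_{s\ge0}\Big|\sum_jc_je^{-sx_j}\Big|
+\ve\sum_j|c_j|\;.
\end{equation}
Choose $a>0$ so that every $k_j=x_j/a^2$ is an even integer, and let
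$n\ge\max k_j$.

{\it The test system.} Let $J_1,J_3$ generate the rotations of ${\mathbb C}^3$ about
the first and third axes, and let $e$ be the unit vector along the third axis.
Then $J_3e=0$, and $J_1e$ is a unit vector orthogonal to $e$. For
$S\subset\{1,\dots,n\}$ put $\F_S=\bigotimes_{l\in S}{\mathbb C}^3$ and
$v_S=\bigotimes_{l\in S}e$, with $\F_\emptyset={\mathbb C}$. Let $\F$ be the direct
sum of those $\F_S$ for which $|S|$ is one of the $k_j$. On $\F_S$ define
\[ \Phi_1=\kappa\sum_{l\in S}2^lJ_3^{(l)}\;,\qquad \Phi_2=a\sum_{l\in S}J_1^{(l)}\;, \]
and let any further constraints vanish.

{\it Its spectrum.} A sum $\sum_l2^lm_l$ with $m_l\in\{0,\pm1\}$ vanishes only if
every $m_l$ does. So on $\F_S$ we have
\[ L\ge\Phi_1^2\ge4\kappa^2(1-|v_S\>\<v_S|)\;,\qquad \<v_S|L|v_S\>=a^2|S|\;. \]
The lowest eigenvalue $\ell_S$ is therefore at most $a^2|S|$, and all others are at
least $4\kappa^2$. A normalized ground state $u$ satisfies
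$4\kappa^2(1-|\<u|v_S\>|^2)\le a^2|S|$, so $u\to v_S$ up to a phase as
$\kappa\to\infty$. Also $\ell_S\ge\|\Phi_2u\|^2\to a^2|S|$. Thus $\ell_S$ tends to
$a^2|S|$ from the left. It follows that ${\rm spec}\,L\subset X$ for large $\kappa$,
and that
\begin{equation}\label{lim}
\<v_S|f(L)|v_S\>\to f(a^2|S|)\qquad(\kappa\to\infty)\;.
\end{equation}

{\it Its group.} For every $\kappa$, each $g\in G(\Phi)$ has the form
$\bigoplus_S\bigotimes_{l\in S}O_l$ with $O_1,\dots,O_n\in SO(3)$. Indeed, operators
of this form make up a compact group that contains the generators. Hence
\[ \<v_S|g|v_S\>=\prod_{l\in S}y_l\;,\qquad y_l=\<e|O_l|e\>\in[-1,1]\;. \]
Let $\bar y$ be the mean of the $y_l$. The average of $\prod_{l\in S}y_l$ over
$|S|=k$ differs from $\bar y^{\,k}$ by at most $k^2/n$. This is because the two
quantities correspond to $k$ draws without and with replacement, and a repetition
has probability at most $k^2/2n$. Since $k_j$ is even,
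$\bar y^{\,k_j}=e^{-sx_j}$ with the same $s=-a^{-2}\log|\bar y|\in[0,\infty]$ for
all $j$. Here $s=\infty$ is understood as a limit.

Now apply the hypothesis to the functional
\[ \Lambda(Y)=\sum_jc_j\binom{n}{k_j}^{-1}\sum_{|S|=k_j}\<v_S|Y|v_S\>\;, \]
whose norm is at most $\sum_j|c_j|$. We obtain
\[ |\Lambda(f(L))|\le K\Big(\sup_{s\ge0}\Big|\sum_jc_je^{-sx_j}\Big|
 +\frac1n\sum_j|c_j|k_j^2\Big)+\ve\sum_j|c_j|\;. \]
Let $\kappa\to\infty$, using (\ref{lim}), and then $n\to\infty$. This proves
(\ref{dual}).

{\it Duality.} The functions $s\mapsto e^{-sx}$ extend continuously to
$[0,\infty]$. Consider the vectors $(\int e^{-sx_j}d\sigma(s)+d_j)_j$, where
$\sigma$ is a measure on $[0,\infty]$ with $\|\sigma\|\le K$ and $|d_j|\le\ve$. They
form a compact convex set whose support function is the right side of
(\ref{dual}). So $(f(x_j))_j$ belongs to this set. By weak$^*$ compactness one
$\sigma$ serves for all rational points of $X$. Let $c=\sigma(\{\infty\})$ and let
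$\nu$ be the rest of $\sigma$. Left continuity extends the bound to all of $X$. \qed

\noindent
{\bf Theorem 1.} {\it Let $A\ge2$ and let $f$ be bounded and left continuous on
$[0,\infty)$. The following are equivalent.

a) For all Hermitian matrices $\Phi_1,\dots,\Phi_A$ there is a measure $\mu$ on
$G(\Phi)$ with $\|\mu\|\le K$ and $\int g\,d\mu=f(L)$.

b) $f=\hat\nu+c\,1_{\{0\}}$ with $\|\nu\|+|c|\le K$.

\noindent
The measures $\mu$ can all be taken positive if and only if $\nu\ge0$ and $c\ge0$.}

\medskip\noindent
{\it Proof.} The Lemma with $\ve=0$ shows that a) implies b). Conversely, add
$c$ times Haar measure to the image of $\nu\times\P$ under $V$. The Haar average is
the projection onto $\ker L$, so (\ref{lap}) gives a). This $\mu$ is positive when
$\nu$ and $c$ are.

If positive measures always exist, use the one for $\Phi\oplus0$. Its mass is
$f(0)$, so a) holds with $K=f(0)$. Then
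$\|\nu\|+|c|\le f(0)=\nu([0,\infty))+c$, which forces $\nu\ge0$ and $c\ge0$. \qed

{\bf Remark:} A Laplace transform is analytic for ${\rm Re}\,x>0$. So for
$\delta>0$ neither $\E$ nor any nonzero smooth cutoff of compact support can be
produced at bounded variation. In particular, if multiplier measures $R_N$ give
${\cal A}_{R_N}\to\E$ for $\H=0$ and all matrix constraints, then
$\|R_N\|\to\infty$. Otherwise a weak$^*$ limit on each $G(\Phi)$ would give a).
The obstruction comes from noncommutativity. For strongly commuting constraints,
every smooth cutoff of compact support is produced by constant multipliers,
weighted by its Fourier transform on ${\mathbb R}^A$.

\section*{Integral representation of least variation}
Fix $0<\delta<\Delta$, and call a system {\it gapped} if $L$ has no spectrum in
$(\delta^2,\Delta^2)$. Let $K_{\rm obs}(\ve)$ be the infimum of $\|R\|$ over
multiplier measures such that $\|{\cal A}_R-e^{-iT\H}\E\|\le\ve$ for all gapped
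systems in which $\H$ is an observable, that is, commutes with $\E$. The
Hamiltonian may be unbounded here.

\medskip\noindent
{\bf Theorem 2.} {\it Let $A\ge2$. There are constants $c,C>0$, depending only on
$\Delta/\delta$, such that for all small $\ve$
\[ c\,\big(\ve\sqrt{\log(1/\ve)}\,\big)^{-\beta}\le K_{\rm obs}(\ve)\le
 C\,\big(\ve\sqrt{\log(1/\ve)}\,\big)^{-\beta}\;. \]
The lower bound already holds for $\H=0$ and matrix constraints, even if $R$ may
be chosen separately for each system.}

\medskip
For example, the second class constraints $P$ and $Q$ have the gap $\delta^2=1$,
$\Delta^2=3$. For the class of all systems with this gap, $\beta=2$. For a narrow
gap $\Delta^2=(1+\eta)\delta^2$ one has $\beta\sim\pi/\eta$.

To prove the theorem, rescale so that $\delta=1$, and put $b=\Delta^2$. We claim
that $K_{\rm obs}(\ve)$ is the infimum of $\|\nu\|$ subject to
\begin{equation}\label{scal}
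|\hat\nu-1|\le\ve\ \text{ on }[0,1]\;,\qquad |\hat\nu|\le\ve\ \text{ on }[b,\infty)\;.
\end{equation}
Given such a $\nu$, use (\ref{prod}) with $m=0$. Conversely, apply (\ref{G}) and
the Lemma with $f=1_{[0,1]}$, and extend the bounds to $0$ and $b$ by continuity of
$\hat\nu$. It remains to solve the scalar problem (\ref{scal}). Below, $c$ and $C$
denote positive constants that depend only on $b$.

For ${\rm Re}\,z\ge0$, $z\ne0$, define
\[ \zeta(z)=\frac{z+b/z}{1+b}\;,\qquad \gamma(z)=\arccos\zeta(z)\;,\qquad
 w(z)=(1+z)^{-3}\;. \]
We have ${\rm Re}\,\zeta\ge0$, and $\zeta\in[1,\infty)$ exactly on
$\Gamma=(0,1]\cup[b,\infty)$. So the principal branch $\gamma$ is analytic off
$\Gamma$, with $0\le{\rm Re}\,\gamma\le\pi/2$. Direct calculation gives three facts.

\medskip
i) On the two sides of $\Gamma$, $\gamma=\pm i\vartheta$ with
$\vartheta={\rm arcosh}\,\zeta$ real, and
\[ |\vartheta'(x)|=\frac{|x^2-b|}{x\sqrt{(x^2-1)(x^2-b^2)}}\;. \]

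ii) On the imaginary axis, $\gamma(iy)=\pi/2-i\psi(y)$, where
$\psi={\rm arsinh}\frac{y-b/y}{1+b}$ is odd. For $y>0$,
\[ \psi'(y)=\frac{y^2+b}{y\sqrt{(y^2+1)(y^2+b^2)}}\ge\frac cy\;, \]
\[ -\frac{y\psi''}{\psi'}=1+\frac{y^2}{y^2+1}+\frac{y^2}{y^2+b^2}-\frac{2y^2}{y^2+b}
 \ge\frac{b}{y^2+b}+\frac{y^2}{y^2+b^2}\ge\frac1b\;. \]
In particular $|\psi''(y)|\ge c/y^2$.

\medskip
iii) At $z=\sqrt b$ we have $\zeta=\cos\theta$, $\gamma=\theta$ and $\gamma'=0$. On
$(1,b)$, $\gamma$ is real. On the arc $z=\sqrt b\,e^{i\phi}$, $|\phi|\le\pi/2$, we have
$\gamma=\arccos(\cos\theta\cos\phi)$, with a unique, nondegenerate minimum at
$\phi=0$.

\subsubsection*{Construction of the measure}
For a large parameter $n$ let $g_n=\cosh(n\gamma)$. Being even in $\gamma$, it is
analytic across $\Gamma$, and $|g_n|\le e^{n\pi/2}$. Put
\[ f_n(z)=\frac1{I_n}\int_z^\infty g_nw\,dz'\;,\qquad I_n=\int_0^\infty g_nw\,dx\;. \]
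Because $w$ decays, the first integral may be taken along any path to infinity in
the closed half plane.

On $\Gamma$ we have $g_n=\cos n\vartheta$. By i), $w/\vartheta'$ is bounded and
algebraic on each component of $\Gamma$, so it has bounded variation. One
integration by parts shows that the integral of $g_nw$ over any interval in
$\Gamma$ is $O(1/n)$. On $(1,b)$ the integrand is positive, and
$\gamma\ge\theta-C(x-\sqrt b)^2$ near $\sqrt b$. Hence, for large $n$,
$I_n\ge c\,n^{-1/2}e^{n\theta}$. Since $f_n(0)=1$, it follows that
\begin{equation}\label{err}
|f_n-1_{[0,1]}|\le\frac{C}{nI_n}\le C\,n^{-1/2}e^{-n\theta}
\quad\text{on }[0,1]\cup[b,\infty)\;.
\end{equation}

On the imaginary axis $g_n=\frac12(e^{n\pi/2-in\psi}+e^{-n\pi/2+in\psi})$. By ii),
$w(iy)/\psi'(y)$ is $O((1+y)^{-2})$ for $y>0$, with derivative $O((1+y)^{-3})$.
Integrate by parts along the axis, and use complex conjugation for $y<0$. This
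gives the first of the bounds
\[ |f_n(iy)|\le\frac{Ce^{n\pi/2}}{nI_n(1+|y|)^2}\;,\qquad
 |f_n'(iy)|\le\frac{Ce^{n\pi/2}}{I_n(1+|y|)^3}\;, \]
and the second is immediate. Both $f_n$ and $f_n'$ are $O((1+|z|)^{-2})$ in the half
plane, so they belong to its Hardy space $H^2$. By the Paley--Wiener theorem,
$f_n=\hat\nu_n$ with $d\nu_n=\rho_n(s)\,ds$ real, and $-f_n'$ is the transform of
$s\rho_n$. Split the integral of $|\rho_n|$ at $s=n$, and use the Schwarz inequality
and Plancherel's theorem:
\begin{equation}\label{cost}
\|\nu_n\|\le n^{1/2}\|\rho_n\|_2+n^{-1/2}\|s\rho_n\|_2
\le\frac{Ce^{n\pi/2}}{n^{1/2}I_n}\le C\,e^{n\beta\theta}\;.
\end{equation}
Here we used $\pi/2-\theta=\beta\theta$. Choose $n$ so that the right side of
(\ref{err}) equals $\ve$. Then $e^{n\theta}$ is comparable to
$(\ve\sqrt{\log(1/\ve)})^{-1}$, and (\ref{cost}) is the upper bound of Theorem 2.

\subsubsection*{Optimality}
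Let $\nu$ satisfy (\ref{scal}), and put $F=e^{-n\gamma}w$. The arc ${\cal C}$ of iii)
divides the slit half plane into an inner and an outer region. Apply Cauchy's
theorem to $(\hat\nu-1)F$ in the inner region and to $\hat\nu F$ in the outer one,
and subtract. Both functions are bounded near $0$ and are $O(|z|^{-3})$ at infinity.
This expresses $\int_{\cal C}F\,dz$ through integrals along $\Gamma$ and along the
imaginary axis.

On both sides of $\Gamma$ we have $|e^{-n\gamma}|=1$. By (\ref{scal}), these
integrals contribute at most $2\ve\int_0^\infty w\,dx=\ve$.

The imaginary axis splits at $0$ and $\pm i\sqrt b$ into four intervals. By Fubini's
theorem, each contributes a superposition, of total weight at most $\|\nu\|+1$, of
the quantities
\[ e^{-n\pi/2}\int e^{i(n\psi(y)-sy)}\,w(iy)\,dy\;. \]
Van der Corput's lemma \cite{ste} states that
$|\int e^{i\varphi}v\,dy|\le C\Lambda^{-1/2}(\sup|v|+\int|v'|\,dy)$ on any interval
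where the real phase has $|\varphi''|\ge\Lambda$. By ii), the part of our integral
with $2^j\le|y|\le2^{j+1}$ is at most $Cn^{-1/2}2^j(1+2^j)^{-3}$, uniformly in $s$.
The sum over $j\in{\mathbb Z}$ is at most $Cn^{-1/2}$.

Finally, iii) and Laplace's method give
$|\int_{\cal C}F\,dz|\ge c\,n^{-1/2}e^{-n\theta}$ for large $n$. Altogether,
\[ c\,n^{-1/2}e^{-n\theta}\le\ve+C(\|\nu\|+1)\,n^{-1/2}e^{-n\pi/2}\;. \]
Choose $n$ so that the left side equals $2\ve$. Then
$\|\nu\|+1\ge c\,e^{n\beta\theta}$, and $e^{n\theta}$ is again comparable to
$(\ve\sqrt{\log(1/\ve)})^{-1}$. This completes the proof of Theorem 2. \qed

\section*{Dynamics when the Hamiltonian is not an observable}
One projection is no longer enough. If $N$ projections are inserted and each is
approximated separately, the bound on the variation is raised to the power $N$.
We show that this loss can be avoided.

\subsection*{Bounded Hamiltonians -- case A}
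Let $K_h(\ve)$ be the infimum of $\|R\|$ over multiplier measures such that
\[ \|{\cal A}_R-\E\,e^{-i(\E\H\E)T}\,\E\|\le\ve \]
for all gapped systems with $\|\H\|\le h$. The constraints may be unbounded.

\medskip\noindent
{\bf Theorem 3.} {\it Let $A\ge2$, and fix $0<\delta<\Delta$, $T>0$ and $h\ge0$. With
$\beta$ given by {\rm(\ref{beta})} and $\ell=\log(1/\ve)$,
\[ \beta\ell-\tfrac12\beta\log\ell-O(1)\le\log K_h(\ve)\le
 \beta\ell+O\Big(\frac{\ell\,\log\log\ell}{\log\ell}\Big) \]
as $\ve\to0$. In particular $K_h(\ve)=\ve^{-\beta+o(1)}$.}

\medskip\noindent
{\it Proof.} The lower bound is that of Theorem 2, since $\H=0$ is allowed. The
upper bound takes two steps.

{\it First step: few projections suffice.} Expand $Z_m[\E,\dots,\E]$ in powers of
$\H$. In order $k$, the times at which $\H$ acts cut $[0,T]$ into $k+1$ intervals.
The first interval carries $\E$. Any other carries $\E$ if it contains one of the
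$t_j$, and $1=\E+\E^\perp$ if it does not. The $t_j$ are $m$ independent uniform
points put in order. Therefore
\[ Z_m[\E,\dots,\E]=\sum_{k\ge0}\frac{(-iT)^k}{k!}
 \sum_{E_1,\dots,E_k\in\{\E,\E^\perp\}}\overline{u^m}\;E_k\H\cdots E_1\H\,\E\;. \]
Here $u$ is the fraction of $[0,T]$ covered by the intervals marked $\E$, so that
$u^m$ is the probability that all $t_j$ avoid those marked $\E^\perp$. The bar
averages over $k$ uniform cut points.

If no interval is marked $\E^\perp$, then $u=1$. These terms sum to
$\E e^{-i(\E\H\E)T}\E$. If $j$ intervals are marked $\E^\perp$, with $1\le j\le k$,
then $u$ is a sum of $k+1-j$ uniform spacings. Its density is proportional to
$u^{k-j}(1-u)^{j-1}$, a polynomial of degree $k-1$.

Now take the shifted Legendre polynomial
\[ \Pi_N(u)=\sum_{m=0}^Na_mu^m\;,\qquad a_m=(-1)^{N-m}\binom Nm\binom{N+m}m\;. \]
It satisfies $\Pi_N(1)=1$ and $|\Pi_N|\le1$ on $[0,1]$, and it is orthogonal there to
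all polynomials of lower degree. Also $\sum_m|a_m|\le8^N$. In $\sum_ma_mZ_m$,
every term of order $k\le N$ that contains $\E^\perp$ has coefficient
$\overline{\Pi_N(u)}=0$. Hence
\begin{equation}\label{leg}
\Big\|\sum_{m=0}^Na_mZ_m[\E,\dots,\E]-\E e^{-i(\E\H\E)T}\E\Big\|
\le\sum_{k>N}\frac{(2hT)^k}{k!}\;.
\end{equation}

{\it Second step: the projections share one error budget.} Take the measures
$\nu_n$ constructed above for integers $n\ge n_0$, with $n_0$ large, and put $\nu_n=0$
for $n<n_0$. Let $\sigma_n=\nu_n-\nu_{n-1}$. By (\ref{err}) and (\ref{cost}) there is
$B\ge1$ such that, for every gapped system and all $n\ge0$,
\[ \E=\sum_{n\ge0}\hat\sigma_n(L)\;,\qquad \|\hat\sigma_n(L)\|\le Be^{-n\theta}\;,
 \qquad \|\sigma_n\|\le Be^{n\beta\theta}\;. \]
Insert this series for each $\E$ in (\ref{leg}), and keep the terms whose indices
add up to at most $M$. By (\ref{prod}), the result
\[ \sum_{m=0}^Na_m\sum_{n_0'+\dots+n_m'\le M}
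 Z_m[\hat\sigma_{n_0'}(L),\dots,\hat\sigma_{n_m'}(L)] \]
is the amplitude of a real measure $R$ that does not depend on the system.

Let $0<\eta<\theta$. The sum of $e^{-\eta(n_0'+\dots+n_m')}$ over all indices is
$(1-e^{-\eta})^{-m-1}$. So, with $D=8B/(1-e^{-\eta})$, the discarded terms have total
norm at most $D^{N+1}e^{-(\theta-\eta)M}$, while
\[ \|R\|\le D^{N+1}e^{(\beta\theta+\eta)M}\;. \]

Choose $N=\lceil2\ell/\log\ell\rceil$ and $\eta=1/\log\ell$. The right side of
(\ref{leg}) is then at most $e^{-(2-o(1))\ell}$, which is below $\ve/2$ for small
$\ve$. Moreover $\log D^{N+1}=O(\ell\log\log\ell/\log\ell)$. Finally choose
\[ M=\Big\lceil\frac{\ell+\log2+\log D^{N+1}}{\theta-\eta}\Big\rceil\;. \]
The total error is at most $\ve$, and $\log\|R\|$ obeys the stated bound. \qed

\subsection*{Semibounded Hamiltonians -- case B}
We now drop the gap and the boundedness of $\H$. Suppose that $\H$ is bounded below,
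with closed form $q$, and that $D(q)\cap\E\F$ is dense in $\E\F$. The restriction of
$q$ to this subspace defines a self-adjoint operator $\H_\E$ on $\E\F$, which gives
meaning to $\E\H\E$.

\medskip\noindent
{\bf Theorem 4.} {\it For each $A\ge1$, $\delta\ge0$ and $T>0$ there is a sequence of
real multiplier measures $R_N$ such that ${\cal A}_{R_N}\to e^{-iT\H_\E}\E$ strongly
for every system of this kind.}

\medskip\noindent
{\it Proof.} Take a continuous function with values in $[0,1]$ that equals $1$ on
$[0,\delta^2]$ and $0$ beyond $\delta^2+1/N$. Approximate it within $N^{-2}$ by a
Bernstein polynomial in the variable $e^{-x}$. The result $F_N$ has values in
$[0,1]$ and is the Laplace transform of a finitely supported real measure. Clearly
$F_N(L)\to\E$ strongly.

Give every burst this measure, and give $m$ the Poisson weight $e^{-N}N^m/m!$. By
(\ref{prod}) this defines a finite measure $R_N$. The Dyson series in the bounded
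operator $F_N(L)$ gives
\[ {\cal A}_{R_N}=e^{-TG_N}F_N(L)\;,\qquad G_N=i\H+B_N\;,\qquad
 B_N=\frac NT\,(1-F_N(L))\ge0\;. \]
It suffices to show that $e^{-TG_N}\psi\to e^{-iT\H_\E}\psi$ for $\psi\in\E\F$. This is
a strong damping limit, and the argument is of the standard Trotter--Kato type
\cite{kat}. After a change of phase we may assume $\H\ge0$.

Let $u_N=(1+G_N)^{-1}\psi$. Then
\[ \|u_N\|^2+\<u_N|B_N|u_N\>+i\,q(u_N,u_N)=\<u_N|\psi\>\;. \]
So $u_N$ is bounded in the form norm, and $\<u_N|B_N|u_N\>\le\|\psi\|^2$. For each
$x>\delta^2$ we have $B_N\ge(N/2T)1_{[x,\infty)}(L)$ for large $N$. Hence every weak
limit point $u$ lies in $D(q)\cap\E\F$.

Since $\|B_N\E\|\le1/NT$, testing the equation for $u_N$ against
$v\in D(q)\cap\E\F$ gives $\<v|u\>+iq(v,u)=\<v|\psi\>$. Thus
$u=(1+i\H_\E)^{-1}\psi$. Furthermore
$\|u_N\|^2\le{\rm Re}\<u_N|\psi\>\to\|u\|^2$, so $u_N\to u$ in norm.

Now let $\psi\in D(\H_\E^2)$, and put
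\[ \phi(t)=e^{-it\H_\E}\psi\;,\qquad \phi_N(t)=(1+G_N)^{-1}(1+i\H_\E)\phi(t)\;. \]
By what was just shown, $\phi_N\to\phi$, $\dot\phi_N\to\dot\phi$ and
$G_N\phi_N=(1+i\H_\E)\phi-\phi_N\to-\dot\phi$, pointwise and boundedly in $t$.
Therefore
\[ \phi_N(T)-e^{-TG_N}\phi_N(0)=\int_0^Te^{-(T-t)G_N}(\dot\phi_N+G_N\phi_N)\,dt\to0\;. \]
Such vectors $\psi$ are dense in $\E\F$ and $e^{-TG_N}$ is a contraction, so the proof
is complete. \qed

\section*{Coherent state form of the result}
For a canonical system, $\<p'',q''|U_\omega|p',q'\>$ is the coherent state propagator
for one fixed multiplier history. It is the quantity that the integrations over
$p$ and $q$ in (\ref{main}) represent, and we leave those integrations as they are.
Under the hypotheses of Theorem 4, formula (\ref{main}) becomes
\[ \<p'',q''|\,e^{-iT\H_\E}\,\E\,|p',q'\>=
 \lim_{N\to\infty}\int\<p'',q''|U_\omega|p',q'\>\,dR_N(\omega)\;. \]
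The integrand has modulus at most one, and each integral converges absolutely.
For gapped systems with $\|\H\|\le h$, the single measure of Theorem 3 gives the left
side within $\ve$, uniformly in the endpoints.

\section*{Summary}
The weak measure of the projection operator method can be replaced by a sequence
of countably additive measures, common to first and second class systems. For two
or more constraints and $\delta>0$, their variation must diverge. Across a spectral
gap the optimal rate of divergence is $\ve^{-\beta+o(1)}$, with $\beta$ given by
(\ref{beta}). The exponent is the same for the full evolution under a bounded
Hamiltonian as for one projection. For one projection the cost is known up to a
constant factor; for the full evolution we have not determined the lower order
terms. These are worst case statements, and a particular system may admit a much
smaller measure.

\begin{thebibliography}{99}
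\bibitem{k05} J.R.~Klauder, ``Path Integrals, and Classical and Quantum
Constraints'', arXiv:quant-ph/0507222 (2005).

\bibitem{k99} J.R.~Klauder, ``Universal Procedure for Enforcing Quantum
Constraints'', Nucl.~Phys.~B {\bf 547}, 397 (1999); arXiv:hep-th/9901010.

\bibitem{k97} J.R.~Klauder, Ann.~Phys.~{\bf 254}, 419 (1997).

\bibitem{thi} T.~Thiemann, arXiv:gr-qc/0305080; M.~Han and T.~Thiemann,
arXiv:0911.3428.

\bibitem{sta} K.~Stannigel, P.~Hauke, D.~Marcos, M.~Hafezi, S.~Diehl, M.~Dalmonte,
and P.~Zoller, Phys.~Rev.~Lett.~{\bf 112}, 120406 (2014).

\bibitem{che} P.R.~Chernoff, J.~Funct.~Anal.~{\bf 2}, 238 (1968).

\bibitem{ei} P.~Exner and T.~Ichinose, Ann.~Henri Poincar\'e {\bf 6}, 195 (2005), and
arXiv:2012.15061; P.~Exner, T.~Ichinose, H.~Neidhardt, and V.A.~Zagrebnov,
Integral Equations Operator Theory {\bf 57}, 67 (2007).

\bibitem{sch} I.J.~Schoenberg, Ann.~Math.~{\bf 39}, 811 (1938).

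\bibitem{cm} M.~Christ and D.~M\"uller, Geom.~Funct.~Anal.~{\bf 6}, 860 (1996);
J.~Ludwig, D.~M\"uller, and S.~Souaifi, arXiv:math/0403520.

\bibitem{ey} A.~Eremenko and P.~Yuditskii, arXiv:math/0604324 and arXiv:1008.3765.

\bibitem{mob} T.~M\"obus, arXiv:2410.16260; K.~Rajabzadeh Dizaji, L.~Kim, M.~Marvian,
and C.~Arenz, arXiv:2511.20792.

\bibitem{she} A.A.~Sherstov, ``Making Polynomials Robust to Noise'', Theory of
Computing {\bf 9}, 593 (2013).

\bibitem{ljr} Y.~Le Jan and O.~Raimond, Ann.~Probab.~{\bf 30}, 826 (2002).

\bibitem{sim} B.~Simon, J.~Funct.~Anal.~{\bf 28}, 377 (1978).

\bibitem{ste} E.M.~Stein, {\it Harmonic Analysis} (Princeton University Press,
Princeton, 1993), Chap.~VIII, Sec.~1.

\bibitem{kat} T.~Kato, {\it Perturbation Theory for Linear Operators} (Springer,
Berlin, 2nd Edition, 1976), Chaps.~VIII and IX.
\end{thebibliography}
\end{document}
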